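\documentclass[11pt]{amsart}
\usepackage{amssymb}
\parskip=\smallskipamount

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\sing}{\mathrm{sing}}
\def\di{\partial}
\def\dibar{\overline\partial}
\def\e{\epsilon}

\numberwithin{equation}{section}

\begin{document}
\title[The Levi problem along locally trivial singularities]
{The Levi problem and extension of functions along locally trivial singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $Y$ be a normal Stein space which is analytically trivial along the
strata of a stratification. We prove that a locally Stein open set, an
increasing union of Stein open sets, or a domain of holomorphy in $Y$ is
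Stein if its boundary is nowhere dense in every singular stratum. A recent
example of Kusakabe and Ohsawa shows that this condition cannot be dropped.
We then prove an extension theorem on locally Stein Riemann domains which
need not be Stein. It answers a question of Col\c toiu and Joi\c ta for a
class of singular domains.
\end{abstract}
\maketitle

\section{Introduction}
Let $Y$ be a connected normal Stein space of dimension $n$. We say that $Y$
has {\em locally trivial singularities} if there are closed analytic subsets
$$
  Y=Y_n\supset Y_{n-1}=Y_\sing\supset Y_{n-2}\supset\cdots\supset Y_0
  \supset Y_{-1}=\emptyset
$$
with the following two properties. Each {\em stratum}
$S_k=Y_k\setminus Y_{k-1}$ is empty or a manifold of dimension $k$. At each
$y\in S_k$, the germs of holomorphic vector fields on $Y$ which are tangent
to all the sets $Y_l$ span $T_yS_k$. By Rossi \cite{Ro}, $Y$ is then a
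product of $S_k$ and a transversal slice near $y$. Examples are finite
products of Stein manifolds and normal Stein spaces with isolated
singularities, and normal affine varieties on which an algebraic group acts
with finitely many orbits in the singular locus. No condition such as
rationality is imposed on the singularities.

The Levi problem asks whether a locally Stein open set in a Stein space is
Stein. The union problem asks the same about increasing unions of Stein open
sets (see \cite{FN} and \cite{Co}). Our main result gives a positive answer
to both under a topological condition on the boundary $bD$.

\begin{theorem}
\label{t1}
Let $Y$ be a normal Stein space with locally trivial singularities, and let
$D\subset Y$ be an open set which satisfies one of the following:
\begin{enumerate}
\item[(a)] $D$ is locally Stein;
\item[(b)] $D$ is an increasing union of Stein open sets;
\item[(c)] $D$ is a domain of holomorphy.
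\end{enumerate}
Assume that $bD\cap S_k$ is nowhere dense in $S_k$ for $0<k<n$, and that $D$
is locally Stein at the points of the discrete set $bD\cap S_0$. Then $D$ is
Stein.
\end{theorem}

Condition (c) means that there is no connected open set $V\not\subset D$,
together with a nonempty open set $V_0\subset V\cap D$, such that $f|_{V_0}$
extends holomorphically to $V$ for every $f\in\cO(D)$.

Locally Stein open sets were known to be Stein in the following cases, among
others:
\begin{itemize}
\item[---] $Y$ is a manifold (Docquier and Grauert \cite{DG});
\item[---] $Y$ has isolated singularities (Andreotti and Narasimhan
\cite{AN}; for Riemann domains see \cite{CD2});
\item[---] $D$ is locally hyperconvex (Col\c toiu and Mihalache \cite{CM});
\item[---] $\dim Y=3$ and $D$ is the complement of a hypersurface
(Col\c toiu and Diederich \cite{CD1}).
\end{itemize}
In the opposite direction, Kusakabe and Ohsawa \cite{KO} have recently found
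a locally Stein, non-Stein open set in $\C^*\times Z$, where $Z$ is a normal
Stein threefold with one singular point. This space has locally trivial
singularities, so the condition on $bD$ in theorem \ref{t1} cannot be
omitted. The theorem shows that the boundary of every counterexample in such
a space must contain an open piece of a singular stratum. Counterexamples
are therefore exceptional, in the following sense.

\begin{corollary}
\label{c1}
Let $Y$ be as in theorem \ref{t1}. In any family of open sets in $Y$ which
have pairwise disjoint boundaries, and each of which satisfies {\rm (a)},
{\rm (b)} or {\rm (c)}, all but countably many members are Stein.
\end{corollary}

Our second result needs no condition on the boundary, so it applies to
non-Stein domains as well. A {\em Riemann domain} over $Y$ is a locally
biholomorphic map $\pi\colon X\to Y$ from a second countable Hausdorff
complex space. It is {\em locally Stein} over an open subset of $Y$ if each
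point of this subset has a neighborhood with Stein preimage. Col\c toiu and
Joi\c ta asked whether holomorphic functions separate the points of every
locally Stein Riemann domain over a Stein space (Problem 2 in \cite{CJ}).
Kusakabe and Ohsawa \cite{KO} proved this when $X$ is a manifold, and they
showed that such $X$ need not be Stein. The next theorem produces functions
with prescribed values at {\em singular} points of $X$.

\begin{theorem}
\label{t2}
Let $Y$ be a normal Stein space which is locally the product of a manifold
and a space with isolated singularities, and let $\pi\colon X\to Y$ be a
locally Stein Riemann domain. Let $A$ be a connected component of $X_\sing$
such that $\pi|_A$ has finite fibers. Then $A$ is Stein, and every
holomorphic function on $A$ extends to a holomorphic function on $X$ which
vanishes on $X_\sing\setminus A$.
\end{theorem}

\begin{corollary}
\label{c2}
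Let $Y$ and $X$ be as in theorem \ref{t2}. If $\pi$ has finite fibers on
each connected component of $X_\sing$, then $\cO(X)$ separates the points
of $X$.
\end{corollary}

The domain $X$ itself may have infinitely many sheets. These results do not
settle the union problem or the question of Col\c toiu and Joi\c ta for
arbitrary Stein spaces; the cases left open are listed at the end of the
paper.

In \S 2 we measure the distance to the boundary along holomorphic vector
fields. On infinitesimally homogeneous manifolds this method is due to
Hirschowitz \cite{Hi}. On a singular space the flows preserve the strata, so
they do not directly compare the distances on different strata. The main
point of the paper, proved in \S 3, is that the resulting plurisubharmonic
function is nevertheless continuous. Theorem \ref{t1} is deduced in \S 4 and
theorem \ref{t2} in \S 5.

\section{A boundary distance function}
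In this section and the next, $Y$ is a normal Stein space with locally
trivial singularities. For plurisubharmonic functions on complex spaces we
refer to \cite{FN}. We shall use two facts. First, if $X$ is normal and $u$
is plurisubharmonic on $X_\reg$ and locally bounded above on $X$, then the
formula
\begin{equation}
\label{ext}
  u(b)=\limsup_{X_\reg\ni x\to b}u(x)
\end{equation}
defines a plurisubharmonic extension of $u$ to $X$ (Th\'eor\`eme 1.7 in
\cite{De2} and Theorem 5.3.1 in \cite{FN}). Second, a complex space with a
real valued strongly plurisubharmonic exhaustion function is Stein
(\cite{Na}, \cite{FN}).

We call a Riemann domain $\pi\colon X\to Y$ {\em pseudoconvex} if
\begin{itemize}
\item[(i)] it is locally Stein over $Y_\reg$, and
\item[(ii)] for every open set $V\subset Y$, each holomorphic section of
$\pi$ over $V\cap Y_\reg$ extends to a holomorphic section over $V$.
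\end{itemize}
For an open set $D\subset Y$, condition (ii) says that
$V\cap Y_\reg\subset D$ implies $V\subset D$.

\begin{lemma}
\label{l1}
A locally Stein Riemann domain over $Y$ is pseudoconvex. So is an open set
$D\subset Y$ which satisfies {\rm (b)} or {\rm (c)} in theorem \ref{t1}.
\end{lemma}

\begin{proof}
Let $\pi$ be locally Stein. Property (ii) is local, so we may assume that
$\pi^{-1}(V)$ is Stein and has bounded embedding dimension. Embed it as a
closed subspace of some $\C^m$. Since $V$ is normal, the components of the
section extend to $V$. By continuity the extension takes values in
$\pi^{-1}(V)$ and is a section.

In case (c), property (i) follows from the Cartan--Thullen theorem in a
coordinate ball. Property (ii) holds because holomorphic functions on
$V\cap Y_\reg$ extend to $V$.

In case (b), write $D=\bigcup D_j$ with $D_j$ Stein and increasing. Property
(i) is the Behnke--Stein theorem \cite{BS}. Suppose that
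$V\cap Y_\reg\subset D$, and let $y\in V\cap Y_\sing$. The singular locus
has codimension at least two, so there is an irreducible surface germ at $y$
which meets $Y_\sing$ only at $y$. Let $\nu\colon\Sigma\to V$ be a small
Stein representative of its normalization. Choose a compact strongly
pseudoconvex neighborhood $L\subset\Sigma$ of the point $\nu^{-1}(y)$, with
connected boundary. Then $\nu(bL)\subset D_j$ for some $j$, so the Stein
open set $\Omega=\nu^{-1}(D_j)$ contains $bL$. Take a closed embedding
$\Phi\colon\Omega\to\C^m$. By Hartogs' theorem on normal Stein surfaces, the
germ of $\Phi$ along $bL$ extends holomorphically to $L$. By the identity
principle, the extension takes values in $\Phi(\Omega)$, and its composition
with $\Phi^{-1}$ is the identity map of $L$. Hence $L\subset\Omega$ and
$y\in D_j$.
\end{proof}

The vector fields tangent to all the sets $Y_l$ form a coherent sheaf. We
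fix finitely many global sections $\xi_1,\ldots,\xi_p$ of this sheaf which
span $T_yS_k$ for every $k$ and every $y\in S_k$. To find them, suppose that
some sections have been chosen. They fail to span on an analytic subset of
$S_k$. Pick a point in each irreducible component of this subset. By
Cartan's Theorem A and Baire's theorem there are $k$ further sections which
span at all these points, and adding them lowers the dimension of the
subset.

For $a\in\C^p$ write $\xi_a=\sum a_i\xi_i$. The local flow of $\xi_a$
consists of local biholomorphisms which preserve the strata \cite{Ro}. A
{\em chain} is a finite sequence $t=(a^1,\ldots,a^m)$ in $\C^p$, and its
{\em length} is $|t|=\sum|a^j|$. The {\em path of $t$} from $y\in Y$ follows
$\xi_{a^1},\ldots,\xi_{a^m}$ in turn, each for unit time. When this path is
defined we denote its endpoint by $g_t(y)$; it depends holomorphically on
$y$ and on the $a^j$. For $\lambda\in\C$ put
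$\lambda t=(\lambda a^1,\ldots,\lambda a^m)$.

The fields $\xi_i$ are bounded on compact sets, so the paths of all
sufficiently short chains are defined from every point of a given compact
set. We can therefore fix a smooth strongly plurisubharmonic exhaustion
function $\rho\ge0$ on $Y$ with the following property: for each $y\in Y$,
the paths of all chains of length at most $2e^{-\rho(y)}$ are defined from
every point of some neighborhood of $y$.

Let $\pi\colon X\to Y$ be a pseudoconvex Riemann domain. We write $\rho$
also for $\rho\circ\pi$. A chain $t$ {\em lifts at} $x\in X$ if its path
from $\pi(x)$ is defined and lifts to a path in $X$ starting at $x$. In this
case we denote the endpoint of the lift by $G_t(x)$. The chain then lifts at
all nearby points, $G_t$ is biholomorphic near $x$, and the reversed chain
$(-a^m,\ldots,-a^1)$ lifts at $G_t(x)$. For $x\in X_\reg$ set
$$
  d(x)=\sup\{r>0\colon \text{every chain of length less than $r$ lifts
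  at $x$}\}\in(0,+\infty].
$$
For $b\in X_\sing$ set $d(b)=\liminf_{X_\reg\ni x\to b}d(x)$. Finally, put
\begin{equation}
\label{u}
  u=\max\{-\log d,\ \rho\}.
\end{equation}

\begin{proposition}
\label{p1}
The function $u$ is real valued and plurisubharmonic on $X$. Furthermore,
the following hold for every $x\in X$ and every chain $t$:
\begin{enumerate}
\item[(1)] if $t$ lifts at $x$, then $d(G_t(x))\ge d(x)-|t|$;
\item[(2)] if $|t|<d(x)$, then $t$ lifts at $x$.
\end{enumerate}
\end{proposition}

\begin{proof}
Every point of $X$ has a neighborhood on which $\pi$ is injective. The paths
of short chains starting close to this point remain in the image of this
neighborhood. Thus $d$ is locally bounded below by positive constants, and
$u$ is locally bounded on $X$.

For $x\in X_\reg$, property (1) follows by concatenating chains. For
singular $x$ it follows by taking lower limits, since $G_t$ is biholomorphic
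near $x$. Nearby points of $X_\reg$ are joined by lifts of short chains, in
both directions. Hence (1) shows that $u$ is continuous on $X_\reg$.

Fix $x_0\in X_\reg$ and put $r_0=2e^{-\rho(x_0)}$. Let $B\subset X_\reg$ be
a coordinate ball around $x_0$, so small that $e^{-\rho}<r_0$ on $B$ and the
paths of all chains of length at most $r_0$ are defined from $\pi(B)$. For a
chain $t$ of length one consider
$$
  \Omega_t=\{(x,\lambda,x')\in B\times\C\times X\colon
  |\lambda|<r_0,\ \pi(x')=g_{\lambda t}(\pi(x))\}.
$$
The flows preserve $Y_\reg$. By (i), $\Omega_t$ is therefore a locally Stein
Riemann domain over $B\times\{|\lambda|<r_0\}$, so it is Stein by Oka's
theorem. Let $R_t(x)$ be its boundary distance in the $\lambda$-direction at
the point $(x,0,x)$. Then $-\log R_t$ is plurisubharmonic on $B$. We claim
that
\begin{equation}
\label{inf}
  \min\{d(x),r_0\}=\inf_{|t|=1}R_t(x),\qquad x\in B.
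\end{equation}

Recall that if all paths in a continuous family lift from $x$, then their
lifts form a continuous family. Let $r\le r_0$. If all chains of length less
than $r$ lift at $x$, then $\lambda\mapsto G_{\lambda t}(x)$ lifts the disc
$\lambda\mapsto g_{\lambda t}(\pi(x))$, $|\lambda|<r$. Thus $R_t(x)\ge r$.
Conversely, suppose that the infimum in \eqref{inf} is at least $r$, and let
$|t|<r$. Denote by $t_s$ $(0\le s\le1)$ the initial segments of $t$, filled
up by zeros. Each of the paths
$[0,1]\ni\lambda\mapsto g_{\lambda t_s}(\pi(x))$ lifts from $x$. The
endpoints of these lifts depend continuously on $s$, and they form a lift of
the path of $t$. This proves \eqref{inf}.

It follows that on $B$ the continuous function $u$ is the supremum of the
plurisubharmonic functions $\rho$ and $-\log R_t$. So $u$ is
plurisubharmonic on $X_\reg$. It satisfies \eqref{ext} by the definition of
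$d$, and hence it is plurisubharmonic on $X$.

It remains to prove (2) for $x\in X_\sing$. Choose a connected neighborhood
$W$ of $x$ such that $\pi|_W$ is injective and $d>|t|$ on $W\cap X_\reg$.
By (1), we may cut $t$ into short pieces and lift them one at a time, as
long as the path of $t$ from $\pi(x)$ stays in a compact subset of $Y$. To
see that it does, take a small closed holomorphic disc in $W$ centered at
$x$ whose other points are regular. The maps $g_{t_s}\circ\pi$ are defined
on $W\cap X_\reg$, and they extend to $W$ because $W$ is normal and $Y$ is
Stein. The maximum principle for $\rho$ on the disc bounds their values at
$x$ uniformly in $s$. Hence the path of $t$ from $\pi(x)$ is defined, and
after shrinking $W$ it is defined from every point of $V=\pi(W)$.

For each $s$, the map $g_{t_s}(\pi(x'))\mapsto G_{t_s}(x')$, where
$x'\in W\cap X_\reg$, is a section of $\pi$ over the regular part of
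$g_{t_s}(V)$. By (ii) it extends to a section $\sigma_s$ over $g_{t_s}(V)$.
Let $V'\Subset V$ be a connected neighborhood of $\pi(x)$, and fix a regular
point $x'\in W$ over $V'$. If $s'$ is close to $s$, then
$g_{t_{s'}}(V')\subset g_{t_s}(V)$, and $\sigma_s$ agrees with $\sigma_{s'}$
at $g_{t_{s'}}(\pi(x'))$. The two sections then agree on the connected set
$g_{t_{s'}}(V')$. Therefore $s\mapsto\sigma_s(g_{t_s}(\pi(x)))$ is
continuous, and it is the required lift.
\end{proof}

\section{A continuity theorem}
We keep the notation of \S 2.

\begin{theorem}
\label{cont}
For every pseudoconvex Riemann domain $X$ over $Y$, the function $u$ defined
by \eqref{u} is continuous on $X$.
\end{theorem}

The idea is as follows. The vector fields degenerate only to finite order
along a smaller stratum. Hence a low value of $u$ at distance $r$ from that
stratum persists on a ball whose radius is a fixed power of $r$. The
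harmonic measure of such a ball, seen from the smaller stratum, is bounded
below independently of $r$. Low values thus pass from one stratum to the
next.

We first record an elementary observation. Let
$\gamma\colon[0,1]\to S_k$ be a smooth path and let $\ell>0$. Suppose that
for each $s$ we have $\gamma'(s)=\xi_a(\gamma(s))$ for some $a\in\C^p$ with
$|a|\le\ell$. Then
\begin{equation}
\label{chain}
  \gamma(1)=g_t(\gamma(0))\quad\text{for a chain $t$ with } |t|\le2\ell,
\end{equation}
and the path of $t$ can be chosen in any given neighborhood of $\gamma$.
Indeed, the time one map of $\xi_a$ at $y\in S_k$, viewed as a function of
$a$, is a submersion into $S_k$ at $a=0$, with differential
$a\mapsto\xi_a(y)$. By the implicit function theorem and compactness, for
all small $\e>0$ the point $\gamma(s+\e)$ is reached from $\gamma(s)$ by a
single arc with $|a|\le2\ell\e$. Concatenating such arcs gives
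\eqref{chain}.

\begin{proof}[Proof of theorem \ref{cont}]
Since $u$ is upper semicontinuous, we must prove that it is lower
semicontinuous at each $b\in X$. Identify a neighborhood of $b$ with an open
subset of $Y$, embedded in some $\C^M$. Let $S_m$ be the stratum containing
$b$. Only strata $S_k$ with $k\ge m$ accumulate at $b$.

Suppose that $u$ is not lower semicontinuous at $b$. Then there are
$k\ge m$, $\eta>0$ and a sequence $x_j$ such that
\begin{equation}
\label{low}
  x_j\in S_k,\qquad x_j\to b,\qquad u(x_j)\le u(b)-2\eta.
\end{equation}
Choose $k$ minimal among all such data. By \eqref{u} we have
$d(x_j)\ge e^{-u(b)}$. Together with proposition \ref{p1}(1) and the
continuity of $\rho$, this gives the following:
\begin{itemize}
\item[$(*)$] if $\ell_j\to0$, then for large $j$ we have
$u(G_t(x_j))\le u(b)-\eta$ for all chains $t$ with $|t|\le\ell_j$.
\end{itemize}
If $k=m$, then $b$ is reached from $x_j$ by chains whose lengths tend to
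zero, which contradicts $(*)$. Hence $k>m$.

The closure $\overline S_k$ is an analytic set of pure dimension $k$. Let
$\sigma\colon Z\to\overline S_k$ be a resolution of singularities, and put
$E=\sigma^{-1}(Y_{k-1})$. Choose $z_j\in\sigma^{-1}(x_j)$. Since $\sigma$ is
proper, we may assume that $z_j\to z_\infty$. Then $\sigma(z_\infty)=b$ and
$z_\infty\in E$. We work in a small coordinate ball in $Z$ centered at
$z_\infty$, on which $v=u\circ\sigma$ is plurisubharmonic.

Let $\Xi(z)$ be the $M\times p$ matrix with columns $\xi_i(\sigma(z))$. It
depends holomorphically on $z$. For $z\notin E$ it has rank $k$, and its
range is $T_{\sigma(z)}S_k$. Apply \L ojasiewicz's inequality to the sum of
the squared absolute values of its $k\times k$ minors. Since $\Xi$ is
bounded, we obtain $c>0$ and $N\ge1$ such that, near $z_\infty$, the
smallest nonzero singular value of $\Xi(z)$ is at least
$c\,\mathrm{dist}(z,E)^N$ for $z\notin E$. The differential $d\sigma_z$ is
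bounded and takes values in the range of $\Xi(z)$. Hence for $z\notin E$
near $z_\infty$ and every $w\in\C^k$ there is $a\in\C^p$ with
\begin{equation}
\label{loj}
  d\sigma_z(w)=\xi_a(\sigma(z)),\qquad
  |a|\le C\,\mathrm{dist}(z,E)^{-N}|w|.
\end{equation}

Let $e_j\in E$ be a point nearest to $z_j$, and put $r_j=|z_j-e_j|$. Then
$r_j>0$, $r_j\to0$ and $e_j\to z_\infty$. Let $B_j$ be the closed ball with
center $z_j$ and radius $r_j^{N+1}$. For large $j$ it lies at distance at
least $r_j/2$ from $E$. We apply \eqref{loj} and \eqref{chain} to the images
under $\sigma$ of the radii of $B_j$. This shows that every point of
$\sigma(B_j)$ is reached from $x_j$ by a chain of length at most
$2^{N+1}Cr_j$. By $(*)$,
\begin{equation}
\label{ball}
  v\le u(b)-\eta\quad\text{on } B_j
\end{equation}
for all large $j$.

Fix $\e>0$. Since $v$ is upper semicontinuous and $v(z_\infty)=u(b)$, there
is $R>0$ such that $v\le u(b)+\e$ on the closed ball with center $z_j$ and
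radius $R$, for all large $j$. Restrict $v$ to the complex line through
$z_j$ and $e_j$, and apply the three circles theorem on the annulus
$r_j^{N+1}\le|z-z_j|\le R$. Using \eqref{ball} we get
$$
  v(e_j)\le\theta_j\,(u(b)-\eta)+(1-\theta_j)(u(b)+\e),\qquad
  \theta_j=\frac{\log(R/r_j)}{\log(R/r_j^{N+1})}.
$$
Here $\theta_j\to1/(N+1)$, whatever the value of $R$. Letting first
$j\to\infty$ and then $\e\to0$, we find
$$
  \limsup_{j\to\infty}u(\sigma(e_j))\le u(b)-\frac{\eta}{N+1}.
$$
The points $\sigma(e_j)$ belong to $Y_{k-1}$ and converge to $b$. A
subsequence of them lies in one stratum $S_{k'}$ with $k'<k$, and it
satisfies \eqref{low} with a smaller $\eta$. This contradicts the minimality
of $k$.
\end{proof}

\section{Proof of theorem \ref{t1}}
By lemma \ref{l1} the set $D$ is pseudoconvex, and this is the only
consequence of (a), (b) or (c) that we use. Let $d$ and $u$ be the functions
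of \S 2 for the inclusion $D\to Y$.

\begin{lemma}
\label{l2}
If a sequence $x_j\in D$ converges to a point $y\in bD\setminus S_0$, then
$u(x_j)\to+\infty$.
\end{lemma}

\begin{proof}
Otherwise we may assume that $d(x_j)\ge3\alpha$ for some $\alpha>0$ and all
$j$. Decrease $\alpha$ so that all paths of chains of length less than
$\alpha$ are defined from a neighborhood of $y$, and so that
$2\alpha<e^{-\rho}$ on these paths.

Let $S_k$ be the stratum containing $y$. The points $g_t(y)$ with
$|t|<\alpha$ cover a neighborhood of $y$ in $S_k$. By proposition
\ref{p1}(2), each such chain $t$ lifts at $x_j$. Thus $g_t(x_j)\in D$, and
$g_t(y)\in\overline D$. The set $bD\cap S_k$ is nowhere dense in $S_k$; for
$k=n$ this holds because $D$ is open. We can therefore choose $t$ with
$|t|<\alpha$ and $b=g_t(y)\in D$.

By proposition \ref{p1}(1) we have $d(g_t(x_j))\ge2\alpha$, so
$u(g_t(x_j))\le-\log(2\alpha)$. The points $g_t(x_j)$ converge to $b\in D$.
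Theorem \ref{cont} gives $u(b)\le-\log(2\alpha)$, and hence
$d(b)\ge2\alpha>|t|$. By proposition \ref{p1}(2), the reverse of $t$ lifts
at $b$. Its endpoint is $y$, so $y\in D$. This is a contradiction.
\end{proof}

It remains to deal with the discrete set $P=bD\cap S_0$, which we do by a
standard patching. For $q\in P$ choose neighborhoods
$V'_q\Subset V_q\Subset Y$ of $q$ such that $D\cap V_q$ is Stein and the
sets $\overline V_q$ form a pairwise disjoint, locally finite family. Let
$\varphi_q$ be a continuous plurisubharmonic exhaustion function on
$D\cap V_q$. Choose a compact neighborhood $L_q\subset V_q\setminus\{q\}$ of
$bV'_q$.

By lemma \ref{l2} and the inequality $u\ge\rho$, the function $u$ has
compact sublevel sets on $D\cap\bigcup_qL_q$. Hence there is a convex
increasing function $\chi\colon\R\to\R$ such that $\chi(s)\ge s$ for all
$s$, and $\chi\circ u>\varphi_q$ on $D\cap L_q$ for every $q\in P$. Define
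$$
  \psi=\begin{cases}
  \max\{\chi\circ u,\varphi_q\}&\text{on } D\cap V'_q,\quad q\in P,\\
  \chi\circ u&\text{on } D\setminus\bigcup_qV'_q.
  \end{cases}
$$
The two formulas agree near $D\cap bV'_q$, so $\psi$ is continuous and
plurisubharmonic on $D$. It tends to $+\infty$ at the points of $P$ by the
choice of $\varphi_q$, and at the other points of $bD$ by lemma \ref{l2}.
Also $\psi\ge\rho$. Thus $\psi+\rho$ is a strongly plurisubharmonic
exhaustion function, and $D$ is Stein. This proves theorem \ref{t1}.

To prove corollary \ref{c1}, note that each stratum is second countable.
Only countably many of the pairwise disjoint boundaries can therefore
contain a nonempty open subset of some stratum. The remaining boundaries
miss $S_0$ and are nowhere dense in every $S_k$, so theorem \ref{t1}
applies.

\section{Proof of theorem \ref{t2}}
The space $Y$ has locally trivial singularities, the singular strata being
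unions of components of the manifold $Y_\sing$. By lemma \ref{l1} the domain
$X$ is pseudoconvex, so we have the continuous plurisubharmonic function $u$
of \S 2.

We shall extend a function from $A$ to a neighborhood, cut it off, and
correct the error by solving a $\dibar$-equation on a Stein open subset of
$X_\reg$. For interpolation at regular points this scheme is used in
\cite{FN} and \cite{KO}. Here the error has noncompact support, and theorem
\ref{cont} provides the weight which makes it square integrable.

\smallskip
\textit{Step 1: $u$ is an exhaustion function on $A$.}
Let $x_j\in A$ be a sequence with $u(x_j)\le c$. Since $u\ge\rho$, we may
assume that $\pi(x_j)$ converges to a point $y$. It belongs to the component
of $Y_\sing$ which contains $\pi(A)$. The point $y$ is reached from
$\pi(x_j)$ by chains $t_j$ with $|t_j|\to0$. As $d(x_j)\ge e^{-c}$, these
chains lift at $x_j$ for large $j$, and the lifts lie in $A$. Their
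endpoints belong to the finite set $A\cap\pi^{-1}(y)$, so along a
subsequence they equal one point $x$. Reversing the chains shows that this
subsequence of $x_j$ converges to $x$. Hence $u|_A$ is an exhaustion
function, and $(u+\rho)|_A$ shows that $A$ is Stein.

\smallskip
\textit{Step 2: a smooth extension.}
Let $f\in\cO(A)$. By Siu's theorem \cite{Si}, the Stein subvariety $A$ has a
Stein open neighborhood $W$ in $X$. By Cartan's Theorem B, $f$ extends to a
function $f_0\in\cO(W)$.

The sets $A_j=A\cap\{j\le u\le j+1\}$, $j=0,1,2,\ldots$, are compact and
cover $A$. Since $u$ is continuous on $X$, we can choose compact
neighborhoods $N_j\subset W$ of $A_j$ such that $u>j-1$ on $N_j$ and
$N_j\cap X_\sing\subset A$. These sets form a locally finite family. Their
union $N$ is thus a closed neighborhood of $A$ in $X$, and $u$ has compact
sublevel sets on $N$.

Choose a smooth function $\chi$ on $X$ which is supported in $N$ and equals
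$1$ near $A$. The form $\beta=\dibar(\chi f_0)$ is smooth and
$\dibar$-closed. Its support is closed in $X$ and contained in $X_\reg$, and
$u$ has compact sublevel sets on this support.

\smallskip
\textit{Step 3: the correction.}
Choose $h=(h_1,\ldots,h_l)\in\cO(Y)^l$ with $h^{-1}(0)=Y_\sing$ and
$h_1\not\equiv0$. We regard these functions also as functions on $X$. The
set $X^0=\{x\in X\colon h_1(x)\ne0\}$ is a locally Stein Riemann domain over
the Stein manifold $\{h_1\ne0\}\subset Y$. By \cite{DG} it is Stein.

The fields $\xi_i$ lift to $X$. Their products
$\xi_J=\xi_{j_1}\wedge\cdots\wedge\xi_{j_n}$ generate the anticanonical
bundle of $X_\reg$. If $\Omega$ is a local nowhere vanishing holomorphic
$n$-form, the volume form
$$
  d\mu=\frac{i^{n^2}\,\Omega\wedge\overline\Omega}{\sum_J|\Omega(\xi_J)|^2}
$$
does not depend on $\Omega$. It defines a smooth metric with semipositive
curvature on the anticanonical bundle. Put $\omega=i\di\dibar\rho$. The
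fields $\xi_i$ are locally bounded on $X$, so near every point of $X$ we
have $d\mu\ge c\,\omega^n$ for some $c>0$.

Consider the weight
$$
  \Psi=\rho+\tau\circ u+n\log|h|^2,
$$
where $\tau$ is convex and increasing. On $X^0$ we have
$i\di\dibar\Psi\ge\omega$. By Step 2, we can let $\tau$ grow so fast that
$\int|\beta|_\omega^2e^{-\Psi}d\mu<\infty$. We apply the $L^2$ estimate for
$(n,1)$-forms on a Stein manifold, with values in the anticanonical bundle
and with a possibly incomplete K\"ahler metric (Th\'eor\`emes 4.1 and 5.1 in
\cite{De1}). It gives a function $v$ on $X^0$ such that $\dibar v=\beta$ and
\begin{equation}
\label{L2}
  \int_{X^0}|v|^2e^{-\Psi}d\mu\le
  \int_{X^0}|\beta|_\omega^2e^{-\Psi}d\mu<\infty.
\end{equation}

The function $F=\chi f_0-v$ is holomorphic on $X^0$. Since $\Psi$ is locally
bounded above, $F$ is locally square integrable on $X_\reg$, and so it
extends holomorphically to $X_\reg$. By normality it extends to $X$. In
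particular, $v=\chi f_0-F$ extends continuously to $X$.

Suppose that $v(x)\ne0$ at a point $x\in X$ with $h(x)=0$. Then \eqref{L2}
shows that $|h|^{-2n}\omega^n$ is integrable near $x$. In a local embedding
centered at $x$ we have $|h(z)|\le C|z|$. By Lelong's inequality, the volume
of $X\cap\{|z|<r\}$ is at least $cr^{2n}$. The integral of
$|h|^{-2n}\omega^n$ over this set therefore stays bounded away from zero as
$r\to0$, which contradicts integrability. Hence $v=0$ on $X_\sing$. It
follows that $F=f$ on $A$ and $F=0$ on $X_\sing\setminus A$. This proves
theorem \ref{t2}.

\begin{proof}[Proof of corollary \ref{c2}]
Functions on $Y$ separate points with different images under $\pi$. So let
$x\ne x'$ be points with $\pi(x)=\pi(x')=y$.

If $y$ is singular, let $A$ be the component of $X_\sing$ containing $x$.
Since $A$ is Stein, there is $f\in\cO(A)$ with $f(x)=1$, and with $f(x')=0$
in case $x'\in A$. The extension given by theorem \ref{t2} equals $1$ at $x$
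and $0$ at $x'$.

If $y$ is regular, we argue as in \cite{KO}. Repeat Step 3 with $f_0=1$,
with a function $\chi$ which has compact support in $X_\reg\setminus\{x'\}$
and equals $1$ near $x$, and with $h^{-1}(0)=Y_\sing\cup\{y\}$. We take the
support of $\chi$ so small that it contains no other point over $y$. Then
$v(x)=v(x')=0$, so $F(x)=1$ and $F(x')=0$.
\end{proof}

\smallskip
\noindent\textbf{A concluding remark.}
Three cases remain outside our method. When the analytic type of the
singularity varies along a stratum, there are not enough vector fields to
move along that stratum. When $D$ satisfies (b) or (c) and $bD$ contains an
isolated singular point, all vector fields vanish at this point, and theorem
\ref{t1} has to assume that $D$ is locally Stein there. Finally, the
finiteness assumption in theorem \ref{t2} is used only in Step 1. The proof
applies whenever some continuous plurisubharmonic function on $X$ restricts
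to an exhaustion function on $A$, but we do not know whether such a function
always exists.

\end{document}
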